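\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\urank}{\underline{rank}}
\DeclareMathOperator{\Dim}{\underline{dim}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\gen}{\mathsf{gen}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\twosilt}{\mathop{\mathsf{2}\text{-}\mathsf{silt}}}
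\newcommand{\twopsilt}{\mathop{\mathsf{2}\text{-}\mathsf{psilt}}}
\newcommand{\stilt}{\mathop{\mathsf{s}\text{-}\mathsf{tilt}}}
\newcommand{\ptilt}{\mathop{\mathsf{ptilt}}}
\newcommand{\Cv}{\mathsf{Cv}}
\newcommand{\Clus}{\mathsf{Clus}}
\newcommand{\pClus}{\mathsf{pClus}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\rS}{\Phi^{\rm rS}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Clusters and silting complexes over commutative rings]{Clusters and silting complexes of acyclic quivers over commutative rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finite acyclic quiver and $R$ a ring indecomposable commutative Noetherian ring. Iyama and Kimura proved that the clusters of $Q$ classify the 2-term silting complexes and the support tilting modules of $RQ$. We give a short proof of their theorem by showing that a 2-term presilting complex is determined, up to additive equivalence, by its rank vector. The necessary lattices over $\bZ$ are constructed directly, and the Noetherian assumption is not needed.
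\end{abstract}
\maketitle

\section{Introduction}

Silting complexes \cite{KV,AI} generalize tilting complexes, and the 2-term ones link module categories with cluster combinatorics \cite{AIR}. For a finite acyclic quiver $Q$ and a field $k$, the support tilting $kQ$-modules are parametrized by the clusters of the cluster algebra of $Q$ \cite{CK,IT}. Iyama and Kimura \cite{IK2} extended this from fields to commutative Noetherian rings.

The purpose of this paper is to give a short proof of their result. Let $\Clus(Q)$, $\pClus(Q)$ and $\pClus_+(Q)$ be the sets of clusters, preclusters and positive preclusters (Definition \ref{dfn-cluster}). The 2-term silting complexes, 2-term presilting complexes, support tilting modules and partial tilting modules of $RQ$, taken up to additive equivalence, form sets $\twosilt RQ$, $\twopsilt RQ$, $\stilt RQ$ and $\ptilt RQ$. For Noetherian $R$, the following is \cite[Theorem 1.1]{IK2}.

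\begin{thm}[Theorem \ref{thm-main}]
For any finite acyclic quiver $Q$ and any ring indecomposable commutative ring $R$, there are isomorphisms of posets
\[\Clus(Q)\simeq\twosilt RQ\simeq\stilt RQ\]
and bijections $\pClus(Q)\simeq\twopsilt RQ$ and $\pClus_+(Q)\simeq\ptilt RQ$.
\end{thm}

The proof in \cite{IK2} starts from Crawley-Boevey's classification of rigid lattices over principal ideal domains \cite{CB1}. It passes to local rings and then to general rings through reduction and localization theorems from \cite{IK1}. Support tilting modules require an idempotent reduction, and presilting complexes a second local-to-global argument.

We treat presilting complexes first, and compare $R$ directly with algebraically closed fields. Over such a field, a 2-term presilting complex is determined by its rank vector. Hence two such complexes $P,P'$ over $RQ$ with the same rank vector have isomorphic fibres. One application of Nakayama's lemma, to the composition map
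\[\Hom(P',P)\otimes_R\Hom(P,P')\to\End(P),\]
then gives $P\in\add P'$. This yields $\pClus(Q)\simeq\twopsilt RQ$, and the other bijections are read off from it. We also obtain the rigid $\bZ Q$-lattices without the exceptional sequences used in \cite{CB1}, by gluing two lattices which are rigid at complementary sets of primes.

Apart from textbook algebra, we use three inputs: classical facts on quivers over algebraically closed fields (Proposition \ref{prop-classical}), Lang's theorem for general linear groups, and the fact that silting complexes form a poset. No result of \cite{CB1,CB3,IK1,IK2} is assumed.

The closest earlier argument is that of Crawley-Boevey \cite[Theorem C]{CB3}, which describes rigid lattices over any commutative ring up to isomorphism. We borrow from it the ideas of testing over algebraically closed fields and of matching multiplicities through rank vectors. That proof lifts the problem to a reduced ring and splits off summands along an exceptional sequence. Both steps disappear here, because we work up to additive equivalence. The use of the composition map is in the spirit of the local criterion for $\add$ in \cite[Proposition 2.26]{IW}, and patching lattices prime by prime is a classical device of integral representation theory.

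\medskip
\noindent{\bf Conventions.}
Modules are left modules, and $Q$ is a finite acyclic quiver. The letter $R$ denotes a nonzero commutative ring. It is \emph{ring indecomposable} if its only idempotents are $0$ and $1$; then finitely generated projective $R$-modules have constant rank. A \emph{geometric point} of $R$ is a homomorphism $R\to k$ to an algebraically closed field. We use Nakayama's lemma in the following form: a finitely generated $R$-module $N$ vanishes if $k\otimes_RN=0$ for all geometric points.

We write $\add X$ for the category of summands of the objects $X^{\oplus m}$, $m\ge0$. Objects with the same $\add$ are \emph{additively equivalent}. For a finitely generated module $X$, the factor modules of the $X^{\oplus m}$ form the category $\gen X$.

\section{Preliminaries}

\subsection{Preliminaries on Schur roots and lattices}

We view an $RQ$-module $X$ as a representation, with maps $e_{s(a)}X\to e_{t(a)}X$ for $a\in Q_1$. It is \emph{rigid} if $\Ext^1_{RQ}(X,X)=0$, and a \emph{lattice} if it is finitely generated projective over $R$. For a lattice $X$, the standard resolution
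\[0\to\bigoplus_{a\in Q_1}RQe_{t(a)}\otimes_Re_{s(a)}X\to\bigoplus_{i\in Q_0}RQe_i\otimes_Re_iX\to X\to0\]
consists of finitely generated projective $RQ$-modules and commutes with base change. Thus, for lattices $X$ and $Y$, the modules $\Hom_{RQ}(X,Y)$ and $\Ext^1_{RQ}(X,Y)$ are the kernel and the cokernel of
\begin{equation}\label{eq-standard}
\bigoplus_{i\in Q_0}\Hom_R(e_iX,e_iY)\to\bigoplus_{a\in Q_1}\Hom_R(e_{s(a)}X,e_{t(a)}Y),\quad (f_i)\mapsto(af_{s(a)}-f_{t(a)}a).
\end{equation}
So $\Ext^1_{RQ}(X,Y)$ is finitely generated over $R$ and commutes with any base change, while $\Hom_{RQ}(X,Y)$ commutes with flat base change.

Let $k$ be an algebraically closed field. A finite dimensional rigid $kQ$-module with endomorphism ring $k$ is \emph{exceptional}. The dimension vectors of exceptional modules are the \emph{real Schur roots}, and they form a set $\rS$. For $\alpha,\beta\in\bN^{Q_0}$, put
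\[E(\alpha,\beta):=\min\{\dim_k\Ext^1_{kQ}(X,Y)\mid\Dim X=\alpha,\ \Dim Y=\beta\}.\]
By \cite[Theorem 5.4]{Sch} and \cite{CB2}, this is the number given by Schofield's recursion, which serves as the definition of $E$ in \cite{IK2}. Part (a) below is already needed to define $\Clus(Q)$ in terms of $Q$ alone.

\begin{prop}\label{prop-classical}
Let $k$ be an algebraically closed field, and let $X,Y$ be finite dimensional rigid $kQ$-modules.
\begin{enumerate}[\rm(a)]
\item {\rm\cite{Sch,CB2}} The set $\rS$ and the function $E$ are independent of $k$.
\item If $\Dim X=\Dim Y$, then $X\simeq Y$. In general, $\dim_k\Ext^1_{kQ}(X,Y)=E(\Dim X,\Dim Y)$.
\item {\rm\cite[Lemma 4.1]{HR}} If $X$ is indecomposable, then it is exceptional.
\end{enumerate}
\end{prop}

Part (b) is the standard consequence of the fact that a rigid module has a dense open orbit in its representation space. The next statement is contained in \cite[Theorem 1]{CB1}; we give a direct proof.

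\begin{prop}\label{prop-lattice}
For each $\alpha\in\rS$, there is a rigid $\bZ Q$-lattice $M$ with $\rank e_iM=\alpha_i$ for all $i\in Q_0$.
\end{prop}

\begin{proof}
All lattices in this proof have ranks $\alpha$. For a prime $p$, call a $\bZ Q$-lattice $L$ \emph{$p$-rigid} if $\Ext^1_{\bZ Q}(L,L)_{(p)}=0$. By base change, this means that $L_{(p)}$ is a rigid $\bZ_{(p)}Q$-module. By Nakayama's lemma, it also means that $\overline{\bF}_p\otimes L$ is rigid.

(i) We show that, for any finite set of primes, some lattice is $p$-rigid for all $p$ in the set. Fix $p$. By Proposition \ref{prop-classical}(a), there is a tuple $x$ of matrices over $\overline{\bF}_p$ defining a rigid module of dimension vector $\alpha$. Let $F$ raise all matrix entries to the $p$-th power. This is a field automorphism, so $F(x)$ is rigid too. Hence $F(x)=g\cdot x$ for some $g\in G:=\prod_i\GL_{\alpha_i}(\overline{\bF}_p)$, by Proposition \ref{prop-classical}(b). Lang's theorem \cite{La} states that the map $G\to G$, $h\mapsto F(h)^{-1}h$ is surjective. Writing $g=F(h)^{-1}h$, we get $F(h\cdot x)=h\cdot x$, so $h\cdot x$ has entries in $\bF_p$. Now the Chinese remainder theorem gives integer matrices which reduce to such a tuple modulo each of the given primes.

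(ii) Take a $2$-rigid lattice $L$. The group $\Ext^1_{\bZ Q}(L,L)$ is then finite, say of order $n$, and $L$ is $p$-rigid for all $p\nmid n$. Take a lattice $L'$ which is $p$-rigid for all $p\mid 2n$. Both $\overline{\bQ}\otimes L$ and $\overline{\bQ}\otimes L'$ are rigid, so both are isomorphic to the exceptional module of dimension vector $\alpha$. By flat base change there is a nonzero map $L'\to L$, and it becomes an isomorphism over $\overline{\bQ}$. We may therefore regard $L'$ as a submodule of finite index in $L$. Put
\[M:=L'+n^jL\qquad(j\gg0).\]
Then $M_{(p)}=L'_{(p)}$ for $p\mid n$, and $M_{(p)}=L_{(p)}$ for $p\nmid n$. Thus $M$ is $p$-rigid for every $p$, and hence rigid.
\end{proof}

\subsection{Preliminaries on silting theory}

Put $\La:=RQ$. We regard the homotopy category $\Kb(\proj\La)$ of finitely generated projective modules as a full subcategory of the derived category, and $\Hom$ without a subscript is taken there.

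\begin{dfn}
A \emph{2-term} complex is an object $P=(P^{-1}\to P^0)$ of $\Kb(\proj\La)$. It is \emph{presilting} if $\Hom(P,P[1])=0$, and \emph{silting} if moreover $\La$ lies in the thick subcategory $\thick P$ generated by $P$. We write $P\ge P'$ if $\Hom(P,P'[1])=0$.
\end{dfn}

By \cite[Theorem 2.11]{AI}, the relation $\ge$ is a partial order on $\twosilt\La$. The following lemma is our only tool for passing from fields to $R$.

\begin{lem}\label{lem-fibre}
Let $P$ and $P'$ be 2-term complexes over $RQ$.
\begin{enumerate}[\rm(a)]
\item The $R$-module $\Hom(P,P'[1])$ is finitely generated and commutes with base change. In particular, $P\ge P'$ if and only if $k\otimes_RP\ge k\otimes_RP'$ for all geometric points.
\item If $P$ and $P'$ are presilting and $k\otimes_RP\simeq k\otimes_RP'$ for all geometric points, then $\add P=\add P'$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $RQ$ is free of finite rank over $R$, the Hom complex $C^{-1}\to C^0\xrightarrow{d}C^1$ from $P$ to $P'$ consists of finitely generated projective $R$-modules and commutes with base change. As $\Hom(P,P'[1])=\Coker d$, we obtain (a).

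If $P\ge P'$, then $d$ is a split epimorphism, so its kernel $Z^0$ is finitely generated and commutes with base change. In this case the same holds for $\Hom(P,P')=\Coker(C^{-1}\to Z^0)$.

Under the assumptions of (b), part (a) gives $P\ge P'$, $P'\ge P$ and $P\ge P$. Hence, for each geometric point, $k\otimes_R-$ takes the composition map
\[\mu:\Hom(P',P)\otimes_R\Hom(P,P')\to\End(P)\]
to the composition map for $k\otimes_RP$ and $k\otimes_RP'$. The latter is surjective, as these complexes are isomorphic. By Nakayama's lemma, $\mu$ is surjective. So $1_P=\sum_{j=1}^mg_jf_j$ with $f_j:P\to P'$ and $g_j:P'\to P$, and $P$ is a summand of $P'^{\oplus m}$. By symmetry, (b) follows.
\end{proof}

The next facts on Bongartz completion are well known, see \cite{AIR} and \cite[Lemma 4.2]{IJY}. We include the proofs since $R$ need not be Noetherian.

\begin{lem}\label{lem-Bongartz}
Let $P$ be a 2-term presilting complex over $\La=RQ$.
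\begin{enumerate}[\rm(a)]
\item There is a triangle $\La\to B\to P^{\oplus m}\to\La[1]$ such that $P\oplus B$ is a 2-term silting complex.
\item $P$ is silting if and only if its class is maximal in $\twopsilt\La$ with respect to inclusion of the categories $\add(-)$. In this case $B\in\add P$.
\item If $P$ is silting and $P'$ is 2-term, then $P\ge P'$ if and only if $H^0(P')\in\gen H^0(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Generators of the $R$-module $\Hom(P,\La[1])$ define a map $P^{\oplus m}\to\La[1]$. Its cocone $B$ is 2-term, and $\La\in\thick(P\oplus B)$. The map $\Hom(P,P^{\oplus m})\to\Hom(P,\La[1])$ is surjective and $P\ge P$, so $P\ge B$. For $X=P$ and $X=B$, we have $P\ge X$ and $\La\ge X$, and the triangle gives $B\ge X$.

(b) If $P$ is maximal, then $\add P=\add(P\oplus B)$, so $P$ is silting. Conversely, let $P$ be silting and $P\in\add P'$ for a 2-term presilting complex $P'$. Then $P'$ is silting and $P\ge P'\ge P$, so $\add P=\add P'$.

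(c) On $\La$-modules, consider the right exact functor
\[\Gamma(X):=\Hom(P,X[1])=\Coker\bigl(\Hom_\La(P^0,X)\to\Hom_\La(P^{-1},X)\bigr).\]
Right exactness gives $\Gamma(H^0(P'))\simeq\Hom(P,P'[1])$. Taking $P'=P$, we see that $\Gamma$ vanishes on $\gen H^0(P)$. Conversely, let $X$ be finitely generated with $\Gamma(X)=0$. By the triangle in (a), every map $\La\to X$ factors through $B$, and hence through $H^0(B)\in\add H^0(P)$. Thus $X\in\gen H^0(P)$.
\end{proof}

\section{Clusters and silting complexes over $RQ$}

We recall the remaining definitions from \cite{IK2}. Let $\ep_i$ $(i\in Q_0)$ be the standard basis of $\bZ^{Q_0}$.

\begin{dfn}\label{dfn-cluster}
Put $\Cv(Q):=\rS\sqcup\{-\ep_i\mid i\in Q_0\}$. For $\cS\subset\Cv(Q)$, put $\cS_+:=\cS\cap\rS$ and $\cS_-:=\cS\setminus\rS$.
\begin{enumerate}[\rm(a)]
\item $\cS$ is a \emph{precluster} if $E(\alpha,\beta)=0$ and $\beta_i=0$ whenever $\alpha,\beta\in\cS_+$ and $-\ep_i\in\cS_-$, respectively. It is \emph{positive} if $\cS_-=\emptyset$. The maximal preclusters are the \emph{clusters}.
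\item For clusters $\cS$ and $\cS'$, the relation $\cS\ge\cS'$ means that $\cS_-\subset\cS'_-$ and that $E(\alpha,\beta)=0$ for all $\alpha\in\cS_+$ and $\beta\in\cS'_+$.
\end{enumerate}
\end{dfn}

\begin{dfn}
A rigid $RQ$-module $T$ is \emph{partial tilting} if it has a projective resolution $0\to P^{-1}\to P^0\to T\to0$ with finitely generated terms. It is \emph{tilting} if, in addition, there is an exact sequence $0\to RQ\to T^0\to T^1\to0$ with $T^0,T^1\in\add T$. A \emph{support tilting} $RQ$-module is a tilting $RQ'$-module for some full subquiver $Q'$, extended by zero. We order $\stilt RQ$ by inclusion of the categories $\gen T$.
\end{dfn}

For each $\alpha\in\rS$, fix a lattice $M_\alpha$ as in Proposition \ref{prop-lattice}, and let $P_\alpha$ be its standard resolution. Any choice is allowed, in particular the exceptional lattice used in \cite{IK2}. Put $M_{-\ep_i}:=0$ and $P_{-\ep_i}:=\bZ Qe_i[1]$. For $\alpha\in\Cv(Q)$ and a finite subset $\cS\subset\Cv(Q)$, define
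\[M_\alpha^R:=R\otimes_\bZ M_\alpha,\quad P_\alpha^R:=R\otimes_\bZ P_\alpha,\quad M_\cS^R:=\bigoplus_{\alpha\in\cS}M_\alpha^R,\quad P_\cS^R:=\bigoplus_{\alpha\in\cS}P_\alpha^R.\]
Then $H^0(P^R_\cS)=M^R_\cS$, and $P_\alpha^R$ is a projective resolution of $M_\alpha^R$ for $\alpha\in\rS$. Preclusters are finite by Lemma \ref{lem-field}(c) below, so the following statement makes sense.

\begin{thm}\label{thm-main}
Let $Q$ be a finite acyclic quiver and $R$ a ring indecomposable commutative ring.
\begin{enumerate}[\rm(a)]
\item The maps $P^R_-:\Clus(Q)\to\twosilt RQ$ and $H^0:\twosilt RQ\to\stilt RQ$ are isomorphisms of posets, with composite $M^R_-$.
\item The maps $P^R_-:\pClus(Q)\to\twopsilt RQ$ and $M^R_-:\pClus_+(Q)\to\ptilt RQ$ are bijections.
\end{enumerate}
\end{thm}

We begin by translating Definition \ref{dfn-cluster} into the language of complexes.

\begin{lem}\label{lem-compatible}
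For $\alpha,\beta\in\Cv(Q)$, we have $P_\alpha^R\ge P_\beta^R$ except in the following two cases, where it fails:
\begin{enumerate}[\rm(i)]
\item $\alpha,\beta\in\rS$ and $E(\alpha,\beta)\ne0$;
\item $\alpha=-\ep_i$, $\beta\in\rS$ and $\beta_i\ne0$.
\end{enumerate}
In particular, a finite subset $\cS$ is a precluster if and only if $P_\cS^R$ is presilting.
\end{lem}

\begin{proof}
If $\beta\notin\rS$, then $P^R_\beta[1]$ is concentrated in degree $-2$, so $P^R_\alpha\ge P^R_\beta$. Let $\beta\in\rS$. If $\alpha=-\ep_i$, then $\Hom(P^R_\alpha,P^R_\beta[1])=e_iM^R_\beta\simeq R^{\beta_i}$. If $\alpha\in\rS$, then for each geometric point the modules $M^k_\alpha$ and $M^k_\beta$ are rigid, so $\Hom(P^k_\alpha,P^k_\beta[1])$ has dimension $E(\alpha,\beta)$ by Proposition \ref{prop-classical}(b). Now apply Lemma \ref{lem-fibre}(a).
\end{proof}

If $R$ is ring indecomposable, the \emph{rank vector} of a 2-term complex $P$ is
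\[\urank P:=(\rank e_iP^0-\rank e_iP^{-1})_{i\in Q_0}\in\bZ^{Q_0}.\]
It equals $\urank(k\otimes_RP)=\Dim H^0(k\otimes_RP)-\Dim H^{-1}(k\otimes_RP)$ for every geometric point.

The first step of the proof concerns algebraically closed fields. Part (b) below is a special case of the fact that presilting complexes are determined by their $g$-vectors \cite[Theorem 5.5]{AIR}.

\begin{lem}\label{lem-field}
Let $k$ be an algebraically closed field.
\begin{enumerate}[\rm(a)]
\item Each 2-term presilting complex $P$ over $kQ$ is isomorphic to $\bigoplus_{\alpha\in\cS}(P_\alpha^k)^{\oplus m_\alpha}$ for a unique finite precluster $\cS$ and unique integers $m_\alpha>0$.
\item The isomorphism class of $P$ is determined by $\urank P$.
\item Every precluster has at most $|Q_0|$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $kQ$ is hereditary, $P\simeq X\oplus\bigoplus_i(kQe_i[1])^{\oplus u_i}$, where $X=H^0(P)$ is rigid. By Proposition \ref{prop-classical}(b)(c), the $M^k_\alpha$ with $\alpha\in\rS$ are exactly the indecomposable rigid modules. So the Krull--Schmidt theorem gives a unique decomposition of the stated form, and $\cS$ is a precluster by Lemma \ref{lem-compatible}.

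(b) As $\cS$ is a precluster, for each $i$ at least one of $u_i$ and $\dim e_iX$ is zero. If $c_{ji}$ is the number of paths from $j$ to $i$, then
\[(\urank P)_i=\dim e_iX-u_i-\sum_{j\ne i}c_{ji}u_j.\]
We use induction along the acyclic quiver $Q$. Once $u_j$ is known for all proper predecessors $j$ of $i$, this formula determines $\dim e_iX-u_i$, and hence both $\dim e_iX$ and $u_i$. Finally, $\Dim X$ determines $X$ by Proposition \ref{prop-classical}(b).

(c) Let $\cS$ be a precluster. A nontrivial integral relation among the vectors $\urank P^k_\alpha$ $(\alpha\in\cS)$ would give two presilting complexes with the same rank vector but different multiplicities $m_\alpha$. This contradicts (a) and (b), so these vectors are linearly independent.
\end{proof}

The second step passes from fields to $R$.

\begin{prop}\label{prop-presilting}
If $R$ is ring indecomposable, then $P^R_-:\pClus(Q)\to\twopsilt RQ$ is a bijection. Moreover, $\cS\subset\cS'$ if and only if $\add P^R_\cS\subset\add P^R_{\cS'}$.
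\end{prop}

\begin{proof}
The map is well defined by Lemmas \ref{lem-compatible} and \ref{lem-field}(c). Fix a geometric point $R\to k_0$. If $\add P^R_\cS\subset\add P^R_{\cS'}$, then applying $k_0\otimes_R-$ and Lemma \ref{lem-field}(a) gives $\cS\subset\cS'$. The converse is clear. This proves the last assertion, and injectivity.

Let $P$ be a 2-term presilting complex over $RQ$. Its fibres are presilting by Lemma \ref{lem-fibre}(a). Write $k_0\otimes_RP\simeq\bigoplus_{\alpha\in\cS}(P_\alpha^{k_0})^{\oplus m_\alpha}$ as in Lemma \ref{lem-field}(a), and put
\[P':=\bigoplus_{\alpha\in\cS}(P^R_\alpha)^{\oplus m_\alpha}.\]
Then $P'$ is presilting and $\urank P'=\urank P$. By Lemma \ref{lem-field}(b), we have $k\otimes_RP\simeq k\otimes_RP'$ for \emph{every} geometric point. Lemma \ref{lem-fibre}(b) gives $\add P=\add P'=\add P^R_\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
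(b) The first bijection is Proposition \ref{prop-presilting}. Taking projective resolutions identifies $\ptilt RQ$ with the set of classes $P\in\twopsilt RQ$ such that $H^{-1}(P)=0$. Since $H^{-1}(P^R_\cS)=\bigoplus_{-\ep_i\in\cS}RQe_i$, these correspond to the positive preclusters.

(a) (i) By Proposition \ref{prop-presilting} and Lemma \ref{lem-Bongartz}(b), a precluster $\cS$ is maximal if and only if $P^R_\cS$ is silting. So $P^R_-:\Clus(Q)\to\twosilt RQ$ is bijective. Let $\cS,\cS'$ be clusters. By Lemma \ref{lem-compatible}, $P^R_\cS\ge P^R_{\cS'}$ holds if and only if $E$ vanishes on $\cS_+\times\cS'_+$ and $\cS'\cup\cS_-$ is a precluster. As $\cS'$ is maximal, the latter condition says $\cS_-\subset\cS'_-$. Hence $P^R_-$ is an isomorphism of posets.

(ii) By Lemma \ref{lem-Bongartz}(c), for $P,P'\in\twosilt RQ$ we have $P\ge P'$ if and only if $\gen H^0(P)\supset\gen H^0(P')$. Thus $H^0$ is injective on $\twosilt RQ$, and it preserves and reflects the order. It remains to show that the modules $M^R_\cS$ with $\cS\in\Clus(Q)$ are, up to additive equivalence, exactly the support tilting modules.

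(iii) Let $T$ be a partial tilting module with 2-term resolution $P$. If $T$ is tilting, then $RQ\in\thick P$, so $P$ is silting. If $P$ is silting, then $B\in\add P$ in the triangle of Lemma \ref{lem-Bongartz}(a), and its cohomology sequence $0\to RQ\to H^0(B)\to T^{\oplus m}\to0$ shows that $T$ is tilting. By (b) and (i), the tilting $RQ$-modules are therefore, up to additive equivalence, the $M^R_\cS$ for the positive clusters $\cS$.

(iv) Let $Q'$ be a full subquiver. By \eqref{eq-standard}, $\Hom$ and $\Ext^1$ between lattices supported on $Q'$ are the same for $Q'$ as for $Q$. So the real Schur roots of $Q'$ are those of $Q$ supported on $Q'$, with the same $E$, and we may use the same lattices $M_\alpha$. Applying (iii) to all $Q'$, we see that the support tilting modules are the $M^R_{\cS'}$, where $\cS'$ is a positive cluster of some $Q'$. (For empty $Q'$ this is the zero module.)

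For a precluster $\cS$ of $Q$, let $Q^\cS$ be the full subquiver on the vertices $i$ with $-\ep_i\notin\cS$. Then $\cS\mapsto(Q^\cS,\cS_+)$ is a bijection from $\pClus(Q)$ to the set of pairs consisting of a full subquiver and a positive precluster of it. For $\gamma\in\Cv(Q)\setminus\cS$, the set $\cS\cup\{\gamma\}$ is a precluster of $Q$ if and only if $\gamma\in\Cv(Q^\cS)$ and $\cS_+\cup\{\gamma\}$ is a precluster of $Q^\cS$. Hence $\cS$ is a cluster of $Q$ if and only if $\cS_+$ is a cluster of $Q^\cS$. Since $M^R_\cS=M^R_{\cS_+}$, the proof is complete.
\end{proof}

\end{document}
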